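\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\def\real{{\mathbb R}}
\def\E{{\mathbb E}}
\def\ep{\varepsilon}
\def\one{{\mathbf 1}}
\newcommand{\Step}[1]{\medskip\noindent{\em Step #1}:}
\begin{document}
\title[Multilinear embedding on quadratic surfaces]
{Multilinear Embedding -- exact range and sharp constants on quadratic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Necessary and sufficient conditions are obtained for Beckner's multilinear
embedding inequality in dimension at least two. The result covers any number of
factors, any signature of the surface, unequal orders of smoothness, exponents
off the line of duality, and all endpoints. For the potentials of Beckner's
theorem the sharp $L^2$ constant is computed.
\end{abstract}
\maketitle

The space-time estimate that Klainerman and Machedon \cite{KM} used to prove
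uniqueness for the Gross-Pitaevskii hierarchy rests on a bound for a convolution
of three Riesz potentials, with the integration confined to a quadric. Beckner
\cite{B1,B2} carried this bound to higher dimensions and more factors, and
turned it into an embedding theorem. For $x_1,\dots,x_m\in\real^n$ let
$$d\nu=\delta\big(\tau+|x_1|^2+\cdots+|x_{m-1}|^2-|x_m|^2\big)\,
\delta\Big(w-\sum x_k\Big)\,dx .$$
With $\theta=1/r-1/s$ and $\sigma=2+m\alpha-(m-1)n$, his principal result
\cite[Theorem 4]{B2} can be written
\begin{equation}\label{eq:B}
\bigg[\int_{\real^n\times\real_+}|w|^{s\theta\sigma}
\Big[\int|\hat f|^r d\nu\Big]^{s/r}dw\,d\tau\bigg]^{1/s}
\le C\Big\|\prod_{k=1}^m(-\Delta_k/4\pi^2)^{\theta\alpha/2}f\Big\|_{L^p}
\end{equation}
for $\alpha=n-1$, $3\le m\le n+1$, $1<p\le2$ and $1\le r<s=p'$. The proof
combines H\"older's inequality, the Hausdorff-Young inequality and a uniform
bound for the surface convolution. The papers \cite{B1,B2} also give sufficient
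conditions for that bound with certain other powers. Related $L^2$ estimates
appear in \cite{CP,KSS} for Bessel potentials and in \cite{XC} in
scale-invariant form. Restriction to linear subspaces is treated in
\cite{B0,GGIPS}, and Du and Machedon \cite{DM} showed that the space-time
exponents in the Klainerman-Machedon estimate cannot be lowered below $2$.

Here we determine exactly when an inequality of this type holds
(Theorem~\ref{thm:main}). The signs in the quadratic form and the orders of the
derivatives are arbitrary, and the relation $s=p'$ is not assumed. In the
special case \eqref{eq:B}, with any $m\ge3$, the answer is
$$n-\frac{n+2}m\le\alpha\le n-\frac1{m-1},$$
where the lower endpoint is allowed exactly when $p<2$, and the upper one
exactly when $r\ge p$. At both endpoints the surface convolution is unbounded,
so the method of \cite{B2} cannot reach them. We then compute the best constant
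in Beckner's theorem for $p=2$ and all $n,m$ (Theorem~\ref{thm:sharp}).

Some of the methods are borrowed. Reduction to a surface integral in one vector
variable is the idea of \cite{KM,B2}. Sorting dyadic pieces by their two largest
frequencies is standard for dispersive equations (see \cite{Tao}). Our use of
curvature adapts the restriction argument of Fefferman and Stein \cite{F}.

\subsection*{Outline of argument:}$\quad$
\medskip

\noindent
Let $n\ge2$ and $m\ge2$. Fix signs $\ep_1,\dots,\ep_m$, at least one of them
positive, and put
$$Q(x)=\sum_{k=1}^m\ep_k|x_k|^2,\qquad
d\nu_{w,\tau}=\delta(\tau-Q(x))\,\delta\Big(w-\sum_{k=1}^m x_k\Big)dx .$$
These measures are defined by the coarea formula, and suprema in $(w,\tau)$ are
essential suprema. It is convenient to set $x_0=-(x_1+\cdots+x_m)$ and
$\ep_0=-1$. For $1<p<\infty$, $1\le r\le s<\infty$ and real
$\gamma_0,\dots,\gamma_m$, the inequality to be studied is
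\begin{equation}\label{eq:E}
\bigg[\int_{\real^n\times\real_+}\Big[\int|W\hat g|^r d\nu_{w,\tau}\Big]^{s/r}
dw\,d\tau\bigg]^{1/s}\le C\|g\|_{L^p(\real^{mn})},\qquad
W=|x_0|^{\gamma_0}\prod_{k=1}^m|x_k|^{-\gamma_k},
\end{equation}
for Schwartz functions $g$. The choice
$g=\prod(-\Delta_k/4\pi^2)^{\gamma_k/2}f$ gives the form \eqref{eq:B}. The
range $\tau<0$ is covered by replacing $Q$ with $-Q$. Define
$$\theta=\frac1r-\frac1s,\qquad \kappa=\frac1s-\frac1{p'},\qquad
b_0=\gamma_0+n\kappa,\qquad b_k=n(\theta+\kappa)-\gamma_k\quad(k\ge1).$$
Call an index {\em exceptional} if it is the only one with a positive sign. Call
a pair $\{i,j\}\subset\{0,\dots,m\}$ {\em mixed} if $\ep_i\ne\ep_j$, and put
$$c_{ij}=\sum_{0\le k\le m,\ k\ne i,j}b_k\ -\ \theta .$$
We shall prove that \eqref{eq:E} is equivalent to
\begin{itemize}
\item[(A)] $p\le s\le p'$ and $b_0+\cdots+b_m=(n+2)\theta+n\kappa$;
\item[(B)] $b_k\ge0$ for all non-exceptional $k\ge0$, and $c_{ij}\ge0$ for all
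mixed pairs;
\end{itemize}
together with the following endpoint conditions, required only when $r<p$:
\begin{itemize}
\item[(C1)] $b_k>0$ for all non-exceptional $k\ge1$;
\item[(C2)] $b_0+c_{ij}>0$ for all mixed pairs with $i,j\ge1$;
\item[(C3)] if $s=p'$, then $c_{0j}>0$ for all mixed pairs $\{0,j\}$;
\item[(C4)] if $p=2$, or if $s=p'$ and $m=2$, then $b_0c_{ij}>0$ for all mixed
pairs with $i,j\ge1$.
\end{itemize}

Constants in $\lesssim$ and $\approx$ depend only on $n$, $m$ and the exponents.
We use Paley's form of the Hausdorff-Young inequality (see \cite{BL}),
\begin{equation}\label{eq:paley}
\|\hat h\|_{L^{p',t}}\lesssim\|h\|_p\qquad(1<p\le2,\ t\ge p),
\end{equation}
and its consequence by H\"older's inequality in Lorentz spaces,
\begin{equation}\label{eq:pitt}
\|U\hat h\|_t\lesssim\|U\|_{L^{a,\infty}}\|h\|_p\qquad
(p\le t\le p',\ 1/a=1/t-1/p').
\end{equation}
For $U=|x|^{-n/a}$ on $\real^n$, this is Pitt's inequality.

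The first move is to freeze $w$. Let $|w|=1$, $H=\{x:\sum_{k\ge1}x_k=w\}$,
$\nu_\tau=\nu_{w,\tau}$ and $d=(m-1)n$. Any $m-1$ of the vectors
$x_1,\dots,x_m$ identify $H$ with $\real^d$. Two such choices differ by a
volume-preserving affine map, so the choice does not affect the inequality
\begin{equation}\label{eq:star}
\|W\hat h\|_*\lesssim\|h\|_{L^p(\real^d)},\qquad
\|F\|_*=\bigg[\int_0^\infty\Big[\int|F|^rd\nu_\tau\Big]^{s/r}d\tau\bigg]^{1/s}.
\end{equation}
{\em Under {\rm(A)}, inequality \eqref{eq:star} implies \eqref{eq:E}.} Indeed,
by rotation and dilation, \eqref{eq:star} holds for every $w\ne0$ with an extra
factor $|w|^{-n\kappa}$ on the right. In the coordinates $(w,x_2,\dots,x_m)$,
$\hat g$ is the Fourier transform of a function $G$ with $\|G\|_p=\|g\|_p$. Let
$G_w$ be the transform of $G$ in the first variable only. The left side of
\eqref{eq:E} is then at most $C\big\||w|^{-n\kappa}\|G_w\|_p\big\|_{L^s(dw)}$.
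By Minkowski's inequality ($s\ge p$) and Pitt's inequality, this is at most
$C\|G\|_p$.

The proof of \eqref{eq:star} has three ingredients: a Pitt inequality along
spheres and hyperplanes, a dyadic reduction to two factors, and a gain from
curvature when $p<2$. We will also use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\|F_1F_2\|_*\le\sup_{\tau>0}\|F_1\|_{L^{1/\theta}(\nu_\tau)}\ \|F_2\|_{L^s(H)} .
\end{equation}

\begin{thm}\label{thm:two}
For $u\in\real^n\setminus\{0\}$ and signs $\ep,\ep'$, let
$d\mu_t=\delta(t-\ep|u-y|^2-\ep'|y|^2)\,dy$ on $\real^n$ and
$$\phi(R)=(R+|u|)R^{1-n}\ \text{ if }\ep=\ep',\qquad
\phi(R)=|u|R^{1-n}\ \text{ if }\ep\ne\ep'.$$
Then, uniformly in $u$, $t$ and $R$,
\begin{equation}\label{eq:ball}
\mu_t\{|y|<R\}\lesssim1/\phi(R).
\end{equation}
If $p\le r\le s\le p'$, then, uniformly in $u$,
\begin{equation}\label{eq:curved}
\bigg[\int_\real\Big[\int\big|\phi(|y|)^\theta|y|^{-n\kappa}\hat h(y)\big|^r
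d\mu_t\Big]^{s/r}dt\bigg]^{1/s}\lesssim\|h\|_{L^p(\real^n)}.
\end{equation}
\end{thm}

\begin{proof}
For unequal signs, $\mu_t$ is $(2|u|)^{-1}$ times surface measure on a
hyperplane, and \eqref{eq:ball} is clear. For equal signs, it is $(4\rho)^{-1}$
times surface measure on a sphere with center $u/2$ and some radius $\rho$. The
ball therefore has measure $\lesssim\min(\rho,R)^{n-1}/\rho\le R^{n-2}$. If
$|u|\ge4R$, the sphere meets the ball only when $\rho\ge|u|/4$. This proves
\eqref{eq:ball}.

Since $\phi$ is non-increasing, \eqref{eq:ball} bounds $\phi(|y|)$ in
$L^{1,\infty}(\mu_t)$. As $\theta r=1-r/s<1$, it follows that
$\int_E\phi^{\theta r}d\mu_t\lesssim\mu_t(E)^{r/s}$ for every measurable $E$.
Write $\|\cdot\|$ for the mixed norm in \eqref{eq:curved}. We have shown that
$\|\phi^\theta\one_E\|\lesssim|E|^{1/s}$. For $U=\phi^\theta|y|^{-n\kappa}$ we
deduce
$$\|U\one_E\|\lesssim|E|^{1/p'}.$$
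This is the same statement if $\kappa=0$. If $\kappa>0$, split $E$ into dyadic
annuli and sum $R^{-n\kappa}\min(|E|,R^n)^{1/s}$ over dyadic $R$. Now let
$E_j=\{2^j\le|\hat h|<2^{j+1}\}$. The triangle inequality in $L^{s/r}(dt)$ gives
$$\|U\hat h\|^r\lesssim\sum_j2^{jr}\|U\one_{E_j}\|^r
\lesssim\sum_j2^{jr}|E_j|^{r/p'}\lesssim\|\hat h\|_{L^{p',r}}^r,$$
and \eqref{eq:paley} completes the proof.
\end{proof}

To pass to $m$ factors, decompose $H$ into the blocks
$$B_N=\{x\in H:N_k\le|x_k|<2N_k,\ 1\le k\le m\},\qquad N\in(2^{\mathbb Z})^m,$$
and keep only those that meet $\{Q>0\}$. Put $N_0=1$ and list the indices
$0,\dots,m$ in order of decreasing $N_k$, breaking ties by index. The first two
form the {\em leading pair} $\{i,j\}$. Since $x_0+\cdots+x_m=0$, we have
$N_i\approx N_j\approx L:=\max_{k\ge0}N_k$. A block has
\begin{itemize}
\item type I if the leading pair is not mixed;
\item type II if the leading pair is mixed and contains $0$;
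\item type III if the leading pair is mixed and does not contain $0$.
\end{itemize}
Let $M=L$ in type I, and let $M$ be the third largest of $N_0,\dots,N_m$
otherwise. Thus $M\le1\approx L$ in type II, and $1\le M\le L$ in types I and
III. Define
$$T_N=LM,\qquad V_N=L^{-n}\prod_{k=1}^mN_k^n,\qquad
\omega_N=\Big(\frac ML\Big)^{c_{ij}}
\prod_{0\le k\le m,\ k\ne i,j}\Big(\frac{N_k}M\Big)^{b_k}.$$
We omit the subscript $N$ when no confusion can result. Under (A),
\begin{equation}\label{eq:size}
|B_N|\lesssim V,\qquad |Q-1|\lesssim T\ \text{ on }B_N,\qquad
W\approx\omega\,T^\theta V^{-\theta-\kappa}\ \text{ on }B_N .
\end{equation}
For the first bound, use as coordinates all of $x_1,\dots,x_m$ but the largest.
For the second, $Q-1=\sum_{k\ge0}\ep_k|x_k|^2$ and
$\big||x_i|^2-|x_j|^2\big|\le|x_i+x_j||x_i-x_j|\lesssim ML$. For the third,
$W\approx(L^nV)^{-\theta-\kappa}\prod_{k\ge0}N_k^{b_k}$ and
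$b_i+b_j=(n+1)\theta+n\kappa-c_{ij}$.

\begin{thm}\label{thm:block}
{\rm(a)} Each block has distinct indices $k,l\ge1$ with $N_k\approx L$ and
$T\lesssim|x_l|^n\phi(|x_l|)$ on $B_N$, where $\phi$ is formed from $u=x_k+x_l$
and the signs $\ep_k,\ep_l$. Moreover
\begin{equation}\label{eq:mass}
\nu_\tau(B_N)\lesssim V/T\qquad(\tau\in\real).
\end{equation}
{\rm(b)} Under {\rm(B)}, $\omega_N\lesssim1$.

\noindent{\rm(c)} Under {\rm(B), (C1)} and {\rm(C2)}, for every $\eta>0$,
\begin{equation}\label{eq:sums}
\sup_{t}\sum_{T_N=t}\omega_N^\eta<\infty,\qquad
\sup_{v}\sum_{V_N=v}\omega_N^\eta<\infty .
\end{equation}
If also $c_{0j}>0$ for all mixed pairs $\{0,j\}$, the sum of $\omega_N^\eta$
over type~{\rm II} converges. If also $b_0>0$ and $c_{ij}>0$ for all mixed pairs
with $i,j\ge1$, the sum over types {\rm I} and {\rm III} converges.
\end{thm}

\begin{proof}
(a) Let $k_1,k_2,k_3$ be the first three non-zero indices in the list, and let
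$L_1\ge L_2\ge L_3$ be their sizes, with $L_3=0$ if $m=2$. Then $L_1\approx L$.
Also $M\lesssim L_2$. This is clear unless the leading pair is $\{0,j\}$ with
$\ep_j=-1$, and in that case $Q>0$ forces $L_2\approx L$.

For equal signs, $|x_l|^n\phi(|x_l|)\ge|x_k||x_l|$. So if $\ep_{k_1}=\ep_{k_2}$,
we may take $(k,l)=(k_1,k_2)$. Suppose $\ep_{k_1}\ne\ep_{k_2}$. Then either $0$
is in the leading pair and $L\approx1$, or the block has type III,
$L_2\approx L$ and $M=\max(1,L_3)$. There are two cases.
\begin{itemize}
\item If $L_3\le1/(4m)$, take $(k,l)=(k_1,k_2)$. Then $|u|\ge1/2$, so
$|x_l|^n\phi(|x_l|)=|u||x_l|\gtrsim L_2\gtrsim T$.
\item If $L_3>1/(4m)$, then $L_2\approx L$ and $M\lesssim L_3$. Take $l=k_3$,
and let $k$ be whichever of $k_1,k_2$ has the sign of $k_3$.
\end{itemize}
To obtain \eqref{eq:mass}, fix the other $m-2$ vectors, which fixes $u$. By
\eqref{eq:ball}, the integral in $x_l$ is $\lesssim N_l^n/T$. Then integrate
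over the other vectors.

(b) If $k$ is exceptional, $Q>0$ forces $N_k\approx L$. If such an index lies
outside the leading pair, then $N_k\approx M$, and its factor in $\omega$ is
comparable to $1$. All other factors are at most $1$.

(c) Fix the leading pair. Up to boundedly many choices, a block is determined by
$L$, $M$ and the ratios $N_k/M\le1$ for $k\ge1$, $k\ne i,j$. By (C1), the
corresponding factors of $\omega^\eta$ are summable over these ratios. Fix the
ratios. The rest of $\omega$, and the dependence of $T$ and $V$ on $L$ and $M$,
are as follows, up to constants.
$$\begin{array}{c|c|c|c}
\text{type}&\text{rest of }\omega&T&V\text{ proportional to}\\ \hline
\text{I}&L^{-b_0}&L^2&L^{d}\\
\text{II}&M^{c_{0j}}&M&M^{d}\\
\text{III}&(M/L)^{c_{ij}}M^{-b_0}&LM&L^nM^{d-n}
\end{array}$$
In types I and II, either of $T,V$ determines $(L,M)$ up to boundedly many
choices. In type III, (C2) lets us sum over one of $M/L$ and $M$, and then
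either of $T,V$ determines the other one. This proves \eqref{eq:sums}. The last
two assertions are read from the table.
\end{proof}

The next estimate is needed only at endpoints. It is the reason that $p<2$
behaves better than $p=2$.

\begin{thm}\label{thm:curv}
Let $P$ be a real quadratic polynomial on $\real^d$ with coefficients bounded by
$A$. Suppose that its Hessian in some $2n\ge4$ of the variables has determinant
at least $1$ in absolute value. Let $D\subset\real^d$ be bounded, $1<p<2$ and
$1\le r\le2$. There is $\eta=\eta(p,d)>0$ such that for all $\rho>0$
$$\bigg[\int_0^\rho\Big[\int_D|\hat h|^r\delta(t-P)\,dy\Big]^{p'/r}dt\bigg]^{1/p'}
\le C\rho^\eta\|h\|_p ,$$
where $C$ depends on $P$ only through $A$.
\end{thm}

\begin{proof}
Take $0\le\chi\in C_c^\infty$ equal to $1$ on $D$, and let
$J(\xi,t)=\int\chi e^{2\pi i(y\cdot\xi+tP)}dy$. Parseval's formula in the $2n$
distinguished variables gives $|J|\lesssim(1+|t|)^{-n}$. Integration by parts
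gives $|J|\lesssim|\xi|^{-2}$ for $|t|\le c|\xi|$. Hence
$\int|J|\,dt\lesssim(1+|\xi|)^{-1}$, and Fourier inversion for $\psi$ gives
$$\big|\big(\chi\,\psi(P)\big)^\wedge(\xi)\big|
\lesssim\|\psi\|_{L^1(\real)}(1+|\xi|)^{-1}.$$
At $\xi=0$ this shows that the measures $\chi\,\delta(t-P)\,dy$ have bounded
mass, so we may assume $r=2$.

Choose $1<p_0<p$ with $p_0'>2d$. By Young's inequality, the trilinear form
$\int\hat h_1\hat h_2\,\chi\,\psi(P)\,dy$ is bounded on
$L^{p_0}\times L^{p_0}\times L^1$. By Plancherel's theorem, it is bounded on
$L^2\times L^2\times L^\infty$. Multilinear interpolation \cite{BL} makes it
bounded on $L^p\times L^p\times L^{1/\lambda}$, where
$1/p'=(1-\lambda)/2+\lambda/p_0'$. By duality in $\psi$, the function
$[\int|\hat h|^2\chi\,\delta(t-P)dy]^{1/2}$ has norm $\lesssim\|h\|_p$ in
$L^{2/(1-\lambda)}(dt)$. H\"older's inequality on $(0,\rho)$ gives the result
with $\eta=\lambda/p_0'$.
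\end{proof}

We can now prove the principal result.

\begin{thm}\label{thm:main}
Let $n\ge2$, $m\ge2$, $1<p<\infty$, $1\le r\le s<\infty$ and
$\gamma_0,\dots,\gamma_m\in\real$. If $r\ge p$, inequality \eqref{eq:E} holds if
and only if {\rm(A)} and {\rm(B)} hold. If $r<p$, it holds if and only if
{\rm(A), (B)} and {\rm(C1)--(C4)} hold.
\end{thm}

\begin{proof}
Steps 1--3 prove \eqref{eq:star}, and Step 4 proves necessity.

\Step1 $r\ge p$. It is enough to treat the union of the blocks to which
Theorem~\ref{thm:block}(a) assigns a given pair $(k,l)$. Use the coordinates
$y=x_l$ and $z=(x_a)_{a\ge1,\,a\ne k,l}$, so that $u=w-\sum z_a$. By
\eqref{eq:size} and Theorem~\ref{thm:block}, on this union
$$W\lesssim\phi(|y|)^\theta|y|^{-n\kappa}Z(z),\qquad
Z(z)=\prod_a|z_a|^{-n(1/r-1/p')}.$$
Here $d\nu_\tau=d\mu_t(y)\,dz$ with $t=\tau-\sum\ep_a|z_a|^2$. Since $s\ge r$,
Minkowski's inequality moves the $L^r(dz)$ norm outside the $L^s(d\tau)$ norm.
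Apply \eqref{eq:curved} for each $z$. The contribution to $\|W\hat h\|_*$ is
then at most
$$C\big\|Z(z)\,\|h_z\|_{L^p(\real^n)}\big\|_{L^r(dz)},$$
where $h_z$ is the transform of $h$ in the variables dual to $z$. Since
$p\le r\le p'$, Minkowski's and Pitt's inequalities, applied to each $z_a$ in
turn, bound this by $C\|h\|_p$.

\Step2 $r<p$ and $\kappa>0$. Now $\theta>0$. On each block write
$W\approx W_1W_2$, where
$$W_1=\omega^{1/2}\Big(\frac TV\Big)^\theta\Big(\frac{|Q-1|}T\Big)^{\kappa/2},
\qquad W_2=\omega^{1/2}V^{-\kappa}\Big(\frac{|Q-1|}T\Big)^{-\kappa/2}.$$
By \eqref{eq:size}, \eqref{eq:mass} and \eqref{eq:sums},
$$\int W_1^{1/\theta}d\nu_\tau\lesssim\sum_{T_N\gtrsim|\tau-1|}
\omega_N^{1/(2\theta)}\Big(\frac{|\tau-1|}{T_N}\Big)^{\kappa/(2\theta)}\lesssim1 .$$
So $\|W\hat h\|_*\lesssim\|W_2\hat h\|_s$ by \eqref{eq:holder}. In view of
\eqref{eq:pitt}, it remains to show that $W_2\in L^{1/\kappa,\infty}(H)$. By
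\eqref{eq:size} and \eqref{eq:mass}, the part of $B_N$ where $|Q-1|<\rho T$ has
measure $\lesssim V\min(1,\rho)$. With $a_N=\lambda^{1/\kappa}V_N$ we obtain
$$\lambda^{1/\kappa}\big|\{W_2>\lambda\}\big|
\lesssim\sum_N\min\big(a_N,\omega_N^{1/\kappa}/a_N\big)
\lesssim\sum_N\omega_N^{1/(4\kappa)}\min\big(a_N^{1/2},a_N^{-1/2}\big)\lesssim1,$$
using the second bound in \eqref{eq:sums}.

\Step3 $r<p$ and $\kappa=0$. By \eqref{eq:holder}, \eqref{eq:size},
\eqref{eq:mass} and the Hausdorff-Young inequality,
\begin{equation}\label{eq:basic}
\|W\one_{B_N}\hat h\|_*\lesssim\omega_N\|h\|_p .
\end{equation}
By (C3), this can be summed over type II.

If $\ep_1,\dots,\ep_m$ are all positive, the remaining blocks have type I, and
$Q\approx T$ on them. Each $\tau$ then meets boundedly many values of $T$, so
\eqref{eq:sums} bounds the integral of $W^{1/\theta}d\nu_\tau$ over these
blocks, and \eqref{eq:holder} applies. If the signs are not all equal and $p=2$
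or $m=2$, then (C4) makes \eqref{eq:basic} summable over types I and III.

There remain types I and III when $p<2$, $m\ge3$ and the signs are not all
equal. Given such a block, choose a mixed pair with $i,j\ge1$: the leading pair
in type III, and any such pair in type I. Eliminate $x_i$, and put $x_j=Ly_j$
and $x_k=My_k$ for $k\ge1$, $k\ne i,j$. The block is mapped into a fixed bounded
set, and the Jacobian is $\Lambda=L^nM^{d-n}$. With
$v=w/M-\sum_{k\ne i,j}y_k$,
$$P:=\frac QT=-2\ep_i\,v\cdot y_j
+\frac ML\Big(\ep_i|v|^2+\sum_{k\ne i,j}\ep_k|y_k|^2\Big).$$
The coefficients are bounded because $1\le M\le L$. For any $k\ne i,j$, the
Hessian in $(y_j,y_k)$ has determinant $\pm4^n$. Thus Theorem~\ref{thm:curv}
applies. After rescaling, it gives
$$\|W\one_{B_N\cap\{Q\le\rho T\}}\hat h\|_*
\lesssim\omega\,(\Lambda/V)^\theta\rho^\eta\|h\|_p .$$
Now $\Lambda/V$ is comparable to the product of $(M/N_k)^n$ over the indices
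$k\ge1$ outside the leading pair. By (C1), $\Lambda/V\lesssim\omega^{-K}$ for a
fixed $K$. A weighted geometric mean with \eqref{eq:basic} therefore gives, for
some $\eta'>0$,
\begin{equation}\label{eq:gain}
\|W\one_{B_N\cap\{Q\le\rho T\}}\hat h\|_*
\lesssim\omega^{1/2}\rho^{\eta'}\|h\|_p .
\end{equation}

Take $\psi\in C_c^\infty(\real^n\setminus\{0\})$ equal to $1$ for
$1\le|x|\le2$. In \eqref{eq:gain} we may replace $h$ on the right by $h_N$,
where $\hat h_N=\hat h\prod_{k=1}^m\psi(x_k/N_k)$. These multipliers have
bounded overlap, and they are transforms of measures of bounded total variation.
So $h\mapsto(h_N)$ maps $L^2$ to $\ell^2(L^2)$ and $L^1$ to $\ell^\infty(L^1)$.
By interpolation, $\sum_N\|h_N\|_p^s\lesssim\|h\|_p^s$, since $s=p'$.

On the blocks in question $T\ge1$, so $Q\lesssim T$. Their contribution to the
part of $\|W\hat h\|_*$ with $2^{l-1}<\tau\le2^l$ is thus at most
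$$C\sum_{T_N\gtrsim2^l}\omega_N^{1/2}\,(2^l/T_N)^{\eta'}\,\|h_N\|_p .$$
By \eqref{eq:sums}, this matrix in $(l,N)$ has bounded row and column sums.
Schur's test on $\ell^s$ finishes the proof of sufficiency.

\Step4 Necessity. Assume \eqref{eq:E}. Dilation gives the identity in (A). Take
$g\ne0$ with $\hat g$ compactly supported in $\{1<Q<2\}$, away from the
subspaces $x_k=0$. Add $J$ of its $L^p$-normalized dilates by powers of $2$,
translated far apart. They occupy disjoint ranges of $\tau$, so
$J^{1/s}\lesssim J^{1/p}$. Hence $s\ge p$.

The other conditions come from one test. Let $E_1,\dots,E_J$ be disjoint bounded
open convex sets, all mapped by $x\mapsto(-x_0,Q(x))$ into one set
$\Omega\subset\real^n\times\real_+$. We claim that
\begin{equation}\label{eq:test}
\min_{1\le a\le J}\Gamma(E_a)\lesssim J^{1/p-1/r},\qquad
\Gamma(E):=\big(\inf_EW\big)\,|E|^{\theta+\kappa}\,|\Omega|^{-\theta}.
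\end{equation}
By John's theorem, $E_a$ contains an ellipsoid of comparable volume. Let
$\hat g_a$ be a standard bump of height $|E_a|^{-1/p'}$ on this ellipsoid, so
that $\|g_a\|_p\approx1$. A sum $g$ of widely separated translates of the $g_a$
has $\|g\|_p\lesssim J^{1/p}$. By H\"older's inequality on $\Omega$,
$\|W\hat g\|_{L^r(dx)}$ is at most $|\Omega|^\theta$ times the left side of
\eqref{eq:E}. This gives \eqref{eq:test}. When $p=2$, the inequality extends to
$L^2$, and the $E_a$ may be any disjoint sets of finite positive measure.

Thus $\Gamma$ is always bounded. If $r<p$, there cannot be arbitrarily many
disjoint sets with a common $\Omega$ and $\Gamma\approx1$. In the examples, any
$m$ of $x_0,\dots,x_m$ serve as coordinates, $w=-x_0$, and $e\perp e'$ are unit
vectors. Scales run through powers of $4$.

(i) Work near a point where $Q>0$ and no $x_k$ vanishes. Confine $w$ to a ball
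of radius $\rho$, and the other coordinates to small fixed balls. Then
$|\Omega|\approx\rho^n$ and $\Gamma\approx\rho^{n\kappa}$. So $\kappa\ge0$, and
(A) is proved.

(ii) Let $k$ be non-exceptional. There is a point with $Q>0$ at which $x_k$ is
the only one of $x_0,\dots,x_m$ to vanish, with one exception noted below. For
$k\ge1$, take another variable of positive sign to be large. For $k=0$, take a
variable of positive sign equal to $(m-1)e$ and the others equal to $-e$. This
fails only when $m=2$ and $\ep_1\ne\ep_2$; then $b_0\ge0$ follows from
$c_{12}\ge0$, which is proved in (iv). Confine $x_k$ to $B(\rho e,\rho/4)$, and
the other coordinates to small fixed balls about this point. We may take
$\Omega$ fixed if $k\ge1$, and $|\Omega|\approx\rho^n$ if $k=0$. In both cases
$\Gamma\approx\rho^{b_k}$. This gives $b_k\ge0$ and (C1).

(iii) Let $\ep_j=1$. Take $w\in B(e,1/4)$, and $x_k\in B(\rho e',\rho/4)$ for
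$k\ne0,j$, with $\rho$ small. Then $Q=|w|^2+O(\rho)$, so $|\Omega|\approx\rho$
and $\Gamma\approx\rho^{c_{0j}}$. Hence $c_{0j}\ge0$. Now let $\kappa=0$ and
$\eta\le\rho\le\eta^{1/2}$, and impose also
$$|w-e|<\eta,\qquad\Big|e\cdot\sum_{k\ne0,j}x_k\Big|<\eta .$$
The resulting convex set has measure $\approx\eta^{n+1}\rho^{d-1}$, and
$Q=1+O(\eta)$ on it. All these scales $\rho$ share one $\Omega$ of measure
$\approx\eta^{n+1}$, and again $\Gamma\approx\rho^{c_{0j}}$. Letting $\eta\to0$
gives (C3).

(iv) Let $i,j\ge1$, $\ep_i=1$ and $\ep_j=-1$. Let $M\ge1$, with $M=1$ if $m=2$,
and let $L\ge C_0M$ for a large constant $C_0$. Take
$$w\in B(e,1/4),\qquad x_j\in B(-Le,L/4),\qquad
x_k\in B(-Me,M/4)\quad(k\ne0,i,j).$$
Then $u=x_i+x_j$ lies in $B(\lambda e,\lambda/4)$ with
$\lambda=1+(m-2)M\approx M$, and $Q=-2u\cdot x_j+O(M^2)\approx LM$. With
$\Omega=B(e,1/4)\times(0,CLM)$ we find
\begin{equation}\label{eq:iv}
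\Gamma\approx(M/L)^{c_{ij}}M^{-b_0}.
\end{equation}
Taking $M=1$ gives $c_{ij}\ge0$, which completes (B). Suppose $r<p$ and
$b_0=c_{ij}=0$. Then $m\ge3$, since $c_{12}=b_0-\theta$ when $m=2$. Varying $M$
with $LM$ fixed and large contradicts \eqref{eq:test}. This proves (C2).

(v) Let $p=2$, so that $\kappa=0$. In (iv), replace the condition on $x_j$ by
$L\le|x_j|<2L$ and $0<Q<1$. With the other coordinates fixed, $0<Q<1$ describes
a slab of width $\approx1/M$ at distance $O(M)$ from the origin. So $x_j$ ranges
over a set of measure $\approx L^{n-1}/M$. Now $\Omega=B(e,1/4)\times(0,1)$ is
fixed, and \eqref{eq:iv} still holds. If $c_{ij}=0$, take $M=1$ and vary $L$. If
$b_0=0$, take $L/M$ fixed and vary $M$. Either choice contradicts
\eqref{eq:test} when $r<2$.

Finally let $m=2$ and $\kappa=0$, with $i,j$ as in (iv). Use the convex sets
$$|w-e|<\eta,\qquad x_j\in B(Le',L/4),\qquad|e\cdot x_j|<1/8\qquad
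\big(C_0\le L\le1/(100\eta)\big).$$
They have measure $\approx\eta^nL^{n-1}$, and $Q=|w|^2-2w\cdot x_j\approx1$ on
them. They share one $\Omega$ of measure $\approx\eta^n$, and
$\Gamma\approx L^{-c_{ij}}$. So $r<p$ forces $c_{ij}>0$, and then
$b_0=c_{ij}+\theta>0$. This proves (C4).
\end{proof}

For $p=s=2$ and $r<2$, Plancherel's theorem and the converse of H\"older's
inequality show that the best constant in \eqref{eq:E} is
\begin{equation}\label{eq:best}
\sup_{w,\,\tau>0}\Big[\int W^{1/\theta}d\nu_{w,\tau}\Big]^\theta .
\end{equation}
Taking $r=1$ in Theorem~\ref{thm:main} therefore settles the convolution problem
of \cite{B1,B2}.

\begin{cor}\label{cor:conv}
For real $\sigma,\alpha_1,\dots,\alpha_m$, the quantity
$$\sup_{w,\,\tau>0}|w|^\sigma\int\prod_{k=1}^m|x_k|^{-\alpha_k}d\nu_{w,\tau}$$
is finite if and only if the following hold, with all indices in
$\{1,\dots,m\}$:
\begin{itemize}
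\item $\sigma=2+\sum\alpha_k-(m-1)n\ge0$, and $\sigma>0$ unless all signs are equal;
\item $\alpha_k<n$ for each non-exceptional $k$;
\item $\sum_{k\ne j}(n-\alpha_k)>1$ whenever $\ep_j=1$;
\item $\alpha_i+\alpha_j>n-1$ whenever $\ep_i\ne\ep_j$.
\end{itemize}
\end{cor}

For two and three factors in Beckner's signature, this shows that his sufficient
conditions \cite[Theorems 2 and 3]{B2} are essentially the right ones, except
that the restriction $\sigma<n$ can be dropped.

\begin{cor}\label{cor:unif}
Let $m\ge3$, $1<p\le2$ and $1\le r<s=p'$. Inequality \eqref{eq:B}, understood in
the form \eqref{eq:E}, holds if and only if one of the following is true:
$$n-\frac{n+2}m<\alpha<n-\frac1{m-1};\qquad
\alpha=n-\frac{n+2}m,\ \ p<2;\qquad
\alpha=n-\frac1{m-1},\ \ r\ge p.$$
\end{cor}

\begin{proof}
With $a=n-\alpha$ we have $b_k=\theta a$ for $k\ge1$, $b_0=\theta(n+2-ma)$,
$c_{0m}=\theta((m-1)a-1)$ and $c_{im}=\theta(n+1-2a)$ for $1\le i<m$. The last
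is positive whenever $b_0\ge0$. Apply Theorem~\ref{thm:main}.
\end{proof}

In particular, Beckner's theorem extends to $m=n+2$ exactly when $p<2$. In his
range $3\le m\le n+1$, the supremum \eqref{eq:best} can be evaluated: it is the
limiting value at the cone $\tau=0$. Let $\xi_1,\dots,\xi_{m-1}$ be independent
and uniformly distributed on $S^{n-1}$, and put $Y=\sum(\xi_k\cdot e)^2$. Write
$\E$ for expectation and $F$ for the Gauss hypergeometric function.

\begin{thm}\label{thm:sharp}
Let $Q=|x_m|^2-\sum_{k<m}|x_k|^2$, $3\le m\le n+1$ and $\sigma=n+2-m$. Then
$\Theta(\tau)=\int\prod|x_k|^{1-n}d\nu_{e,\tau}$ agrees almost everywhere on
$\real_+$ with a non-increasing function, and
$$K_{n,m}:=\sup_{w,\,\tau>0}|w|^\sigma\int\prod_{k=1}^m|x_k|^{1-n}d\nu_{w,\tau}
=\frac{\pi^{(n+1)(m-1)/2}}{\Gamma(n/2)^m}\ \E\,\Psi(Y),$$
where
$$\Psi(Y)=\begin{cases}
\dfrac{\Gamma(n/2)}{\Gamma((m-1)/2)}\,
F\big(\frac{m-n}2,\frac{m-2}2;\frac{m-1}2;Y\big),&Y<1,\\[3mm]
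\dfrac{\Gamma(\sigma/2)}{\sqrt\pi}\,Y^{1-m/2}\,
F\big(\frac12,\frac{m-2}2;\frac n2;1/Y\big),&Y>1.
\end{cases}$$
The best constant in \eqref{eq:B} for $\alpha=n-1$ and $p=2$ is
$K_{n,m}^\theta$. In particular
$$K_{3,3}=2\pi^3+8\pi^2\log2 .$$
\end{thm}

\begin{proof}
Put $a=(n+1-m)/2\ge0$ and $c=\pi^{(n+1)/2}/\Gamma(n/2)$. Let
$$I^af(\tau)=\frac1{\Gamma(a)}\int_\tau^\infty(t-\tau)^{a-1}f(t)\,dt,$$
with $I^0$ the identity. We compute $I^a\Theta$ and then invert.

\Step1 Polar coordinates give, for $z>0$,
\begin{equation}\label{eq:gauss}
\int_{\real^n}e^{ix\cdot y-z|x|^2}|x|^{1-n}dx
=c\,z^{-1/2}\,\E\,e^{-(\xi_1\cdot e)^2|y|^2/4z}.
\end{equation}
Let $\mu$ be the image of $\prod_{k<m}|x_k|^{1-n}dx_k$ under $u=\sum_{k<m}x_k$,
$t=\sum_{k<m}|x_k|^2$. Multiply $m-1$ copies of \eqref{eq:gauss} and invert the
Fourier transform. This shows that the Laplace transform of $\mu$ in $t$ has the
density
$$c^{m-1}\pi^{-n/2}z^a\,\E\big[Y^{-n/2}e^{-z|u|^2/Y}\big]$$
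in $u$. So the convolution of $\mu$ in $t$ with $t_+^{a-1}/\Gamma(a)$ is the
measure $c^{m-1}\pi^{-n/2}\E[Y^{-n/2}\delta(t-|u|^2/Y)]$. Setting $x=e-u$ and
$\tau=|x|^2-t$, we get
$$I^a\Theta(\tau)=c^{m-1}\pi^{-n/2}\,\E\bigg[Y^{-n/2}\int_{\real^n}
\delta\Big(|x|^2-\frac{|e-x|^2}Y-\tau\Big)|x|^{1-n}dx\bigg].$$

\Step2 Put $\beta=1-Y$ and $q=1-\beta\tau$. The last integral runs over the
sphere with center $e/\beta$ and radius $\rho=\sqrt{Yq}/|\beta|$, with density
$Y/(2|\beta|\rho)$. It vanishes if $q<0$. The mean of $|x|^{1-n}$ over a sphere
is $R_1^{1-n}F(\frac{n-1}2,\frac12;\frac n2;R_2^2/R_1^2)$, where $R_1$ is the
larger and $R_2$ the smaller of the radius and the distance from the center to
the origin. For $\tau>0$, we have $Yq<1$ exactly when $Y<1$. Hence
$I^a\Theta=c^{m-1}\Gamma(n/2)^{-1}\E\,G$, where
$$G=\begin{cases}
q_+^{n/2-1}F\big(\frac{n-1}2,\frac12;\frac n2;Yq\big),&Y<1,\\[1mm]
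Y^{(1-n)/2}q^{-1/2}F\big(\frac{n-1}2,\frac12;\frac n2;1/(Yq)\big),&Y>1 .
\end{cases}$$
We have $G\lesssim1+\big|\log|1-Y|\big|$, and $Y$ has a compactly supported
density in $L^{3/2}$. So $I^a\Theta$ is finite almost everywhere.

\Step3 The beta integral gives
\begin{align*}
I^aq_+^{\lambda-1}&=\beta^{-a}\frac{\Gamma(\lambda)}{\Gamma(\lambda+a)}\,
q_+^{\lambda+a-1}&&(\beta>0,\ \lambda>0),\\
I^aq^{-\lambda}&=|\beta|^{-a}\frac{\Gamma(\lambda-a)}{\Gamma(\lambda)}\,
q^{a-\lambda}&&(\beta<0,\ \lambda>a).
\end{align*}
Apply these term by term, noting that $\sigma/2=a+1/2$. We find $G=I^a\tilde G$
with
$$\tilde G=\begin{cases}
\dfrac{\Gamma(n/2)}{\Gamma((m-1)/2)}\,\beta^a\,q_+^{(m-3)/2}
F\big(\frac{n-1}2,\frac12;\frac{m-1}2;Yq\big),&Y<1,\\[3mm]
\dfrac{\Gamma(\sigma/2)}{\sqrt\pi}\,|\beta|^a\,Y^{(1-n)/2}q^{-\sigma/2}
F\big(\frac{n-1}2,\frac\sigma2;\frac n2;1/(Yq)\big),&Y>1 .
\end{cases}$$
Here $q_+^0$ means $\one_{\{q>0\}}$. All terms are non-negative, so the
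interchanges are justified. The operator $I^a$ is injective on non-negative
functions whose image is finite almost everywhere, since the substitution
$t\mapsto1/t$ reduces it to Abel's integral. Therefore
$\Theta=c^{m-1}\Gamma(n/2)^{-1}\E\,\tilde G$ almost everywhere.

Because $m\ge3$, every term in both series for $\tilde G$ is non-increasing in
$\tau$. By homogeneity and monotone convergence, $K_{n,m}$ is the value at
$q=1$. Euler's identity
$F(A,B;C;x)=(1-x)^{C-A-B}F(C-A,C-B;C;x)$, with $C-A-B=-a$ in both cases,
identifies this value of $\tilde G$ with $\Psi(Y)$. The best constant follows
from \eqref{eq:best}.

\Step4 For $n=m=3$, the formula reads
$K_{3,3}=8\pi^2\,\E\arcsin\min(1,Y^{-1/2})$. Here $Y=U_1^2+U_2^2$ with $U_1,U_2$
independent and uniform on $[0,1]$. The density of $Y$ on $(1,2)$ is
$\pi/4-\arctan\sqrt{Y-1}$. So the expectation equals
$$\frac\pi2-\int_0^1\Big(\frac\pi4-\arctan t\Big)(\arctan t)\,2t\,dt
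=\frac\pi4+\log2 .\qedhere$$
\end{proof}

The Klainerman-Machedon space-time estimate involves both signs of $\tau$. The
other half-line contributes more, and it can be reduced to a single elementary
integral.

\begin{thm}\label{thm:KM}
Let $n=m=3$, $Q=|x_1|^2+|x_2|^2-|x_3|^2$ and
$\Theta(\tau)=\int\prod|x_k|^{-2}d\nu_{e,\tau}$. For almost every $\tau>0$,
\begin{equation}\label{eq:KM}
\Theta(\tau)=-\frac{4\pi^2}\tau\int_0^2X^{-3/2}R(X)\log|1-\tau X|\,dX,
\end{equation}
where $R(X)=\operatorname{artanh}\sqrt{1-|X-1|}+\big(\pi/4-\arctan\sqrt X\big)_+$.
The supremum of $|w|^2\int\prod|x_k|^{-2}d\nu_{w,\tau}$ over all $w$ and all
real $\tau$ is the maximum of the right side of \eqref{eq:KM} on $\tau\ge1/2$.
It is strictly larger than $K_{3,3}$.
\end{thm}

\begin{proof}
Let $U$ be uniform on $[0,1]^3$, and put $X=U_1^2+U_2^2-U_3^2$ and
$Z=\sum U_k^2/z_k$. By \eqref{eq:gauss}, for $z_k>0$ and $w=e$,
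$$\int_H\prod|x_k|^{-2}e^{-z_k|x_k|^2}
=8\pi^3(z_1z_2z_3)^{-1/2}\,\E\big[Z^{-3/2}e^{-1/Z}\big].$$
Replace $z_k$ by $\lambda z_k$ and integrate against
$e^{-\lambda z_0}d\lambda$ on $\real_+$. This gives
$$\int_H\frac{\prod|x_k|^{-2}}{z_0+\sum z_k|x_k|^2}
=8\pi^3\prod_{k=1}^3z_k^{-1/2}\ \E\,\frac{Z^{-1/2}}{1+z_0Z},$$
which extends analytically to $\operatorname{Re}z_k>0$. Put $z_0=-i\zeta$ with
$\operatorname{Im}\zeta>0$, and let $z_k=\eta+i\ep_k$ with $\eta\downarrow0$.
On the right, the integrand is dominated by $C|X|^{-1/2}$. On the left, it is
dominated by $C\prod|x_k|^{-2}/(1+|Q|)$. To see that this is integrable, apply
Theorem~\ref{thm:block} to $Q$ and $-Q$ with $p=s=2$ and $r=1$. The integral is
$\lesssim\sum\omega_N^2\log(2+T_N)$, which converges by the table. Thus
$$\int_\real\frac{\Theta(\tau)}{\tau-\zeta}\,d\tau
=8\pi^3\,\E\,\frac{iX_+^{-1/2}+X_-^{-1/2}}{1-\zeta X},$$
where $X_\pm^{-1/2}=|X|^{-1/2}\one_{\{\pm X>0\}}$.

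Split the cube into the three pyramids over the faces $U_k=1$, and use
$$\int_0^1\frac{\lambda\,d\lambda}{1-\zeta\lambda^2X}
=-\frac{\log(1-\zeta X)}{2\zeta X}.$$
For $X>0$, the density of $X$ is $(\pi/4-\arctan\sqrt X)_+$ on the face $U_3=1$,
and $\frac12\operatorname{artanh}\sqrt{1-|X-1|}$ on each of the other two. Their
sum is $R$. As $\zeta\to\tau>0$, the part with $X<0$ becomes real, and Stieltjes
inversion gives \eqref{eq:KM}.

The right side of \eqref{eq:KM} is continuous, tends to $0$ at infinity, and is
strictly increasing on $(0,1/2]$. Its limit at $0$ is
$8\pi^2\E X_+^{-1/2}=K_{3,3}$, as one sees by integrating in $U_3$. By
Theorem~\ref{thm:sharp}, $K_{3,3}$ is also the supremum over $\tau<0$.
\end{proof}

Several questions lie outside these results. We have no closed form for the
maximum in Theorem~\ref{thm:KM}, and the best constants for $p<2$ are not
determined. The ordering $r\le s$, which includes the whole setting of
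\cite{B2}, is used in every application of H\"older's and Minkowski's
inequalities, and nothing is claimed for $r>s$. Dimension one is also excluded.
There \eqref{eq:ball} fails at the critical point of the quadratic, and the
known collapsing estimates take a different form \cite{CH}.

\end{document}
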